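\documentclass[11pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb} \interdisplaylinepenalty=2500
\usepackage{cite}
\usepackage{bm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\x}{\bm{x}}
\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}

\title{Maximum Rank Distance Codes with Polynomial-Time Maximum-Likelihood Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

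\begin{document}
\maketitle

\begin{abstract}
The problem of finding a codeword nearest to an arbitrary received matrix in the rank metric is considered. This problem is NP-hard for Gabidulin codes. It is shown that it can be solved exactly, in deterministic polynomial time, for another explicit family of maximum rank distance (MRD) codes. For every fixed field $\Fq$ and all $2 \leq d \leq n$, the family contains a linear MRD code of $n \times m$ matrices with minimum distance $d$ and $m = O(n^3 \log n)$. No bound on the rank of the error is assumed. The decoder also lists all codewords within distance $d-2$, the largest radius at which the list is not exponentially long, and there are at most $2(d-1)$ of them. The same codes admit exact nearest-codeword decoding in the Hamming, sum-rank and cover metrics. In random network coding, the decoder is also given $\mu$ erasures and $\delta$ deviations. The resulting generalized decoding problem is solved in time $n^{O(1+\delta)}$ for all $\mu$, and in polynomial time whenever the errata have total rank less than $d$. For unrestricted $\delta$, it is shown to be NP-hard for these codes. The main tool is a reduction of decoding to a simultaneous eigenvalue problem.
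\end{abstract}

\section{Introduction}
\label{sec:introduction}

In random linear network coding, corrupt packets are mixed with legitimate ones on their way to the receiver, and the damage they cause is measured by the rank of an error matrix. Building on the subspace codes of K\"otter and Kschischang \cite{KK08}, Silva, Kschischang and K\"otter \cite{SKK08} showed that maximum rank distance (MRD) codes are nearly optimal for this channel. They also identified the task of the receiver. It must find a codeword nearest to a received matrix in the rank metric, possibly with side information in the form of erasures and deviations. For Gabidulin codes \cite{Del78,Gab85,Rot91}, they solved this problem under the promise that the errata weigh less than half the minimum distance $d$, and they asked whether efficient decoding is possible past that bound.

In this paper, we remove the promise altogether. We ask for a \emph{complete} decoder, one that returns a nearest codeword for every received matrix. This is maximum-likelihood decoding on any additive channel in which the probability of an error matrix is a nonincreasing function of its rank.

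The known results on complete decoding are mostly negative. In the Hamming metric, the problem is NP-hard for linear codes \cite{BMT78} and for Reed--Solomon codes \cite{GV05}, and Guruswami and Vardy observed in \cite{GV05} that no polynomial-time solution was known for any nontrivial useful family of codes. In the rank metric, Gaborit \cite{Gab26} has recently proved it NP-hard for Gabidulin codes, even of dimension one.

Previous work beyond half the rank distance has taken two directions. The first concerns list sizes. Gabidulin codes can have exponentially many codewords in a ball of radius just above $(d-1)/2$ \cite{WZ13,RWZ16}. With random evaluation points, on the other hand, they have short lists up to the list decoding capacity \cite{GXYZ24,YZ26}. The latter results come without a decoding algorithm.

The second direction is algorithmic. Subcodes and folded variants of Gabidulin codes of rate $R$ can be list decoded from rank errors of relative weight $1-R-\eta$ \cite{MV12,GX13,GWX16,XY18}. These decoders confine the list to an algebraically structured set, which is then searched exhaustively, so their running time bounds are at least exponential in $1/\eta$. Complete decoding of a code with $n$ rows requires $\eta$ of order $1/n$.

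In the Hamming metric, this last obstacle was overcome by Ashvinkumar, Habib and Srivastava \cite{AHS25}, following the list size bounds of \cite{Sri25,CZ25}. Their randomized decoder for folded Reed--Solomon codes is polynomial in $1/\eta$, and with sufficiently large folding it can be used as a randomized complete decoder. It works by sampling coordinates in the hope that they are free of error. This has no direct counterpart for an error of rank $t$, which corrupts all but a fraction $q^{-t}$ of the linear combinations of the rows.

Our first contribution is an explicit family of linear MRD codes, over any field $\Fq$ and of any minimum distance, with a deterministic polynomial-time complete decoder (Theorem~\ref{thm:main} and Corollary~\ref{cor:ml}). To our knowledge, no family of rank-metric codes with rate and relative distance bounded away from zero was known to have such a decoder, even a randomized one. The new step is to multiply the received matrix on the left by matrices from a fixed space $\WW$. We choose $\WW$ so that the contributions of independent codewords cannot cancel. The coordinates of the nearby codewords then become eigenvalues, and the independence of eigenspaces both bounds the list and allows us to compute it.

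Our second contribution concerns the generalized decoding problem of \cite{SKK08}, with $\epsilon$ errors, $\mu$ erasures and $\delta$ deviations. The algorithm of \cite{SKK08} requires $2\epsilon+\mu+\delta \leq d-1$. Ours is always correct, and it runs in polynomial time if $\epsilon+\mu+\delta \leq d-1$, or if $\delta$ is bounded and $\epsilon$ and $\mu$ are arbitrary. We show that some restriction on $\delta$ is necessary for these codes unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).

Our codes are not Gabidulin codes. They need rows of length $m = O(n^3\log n)$, and they are linear over a proper subfield of $\mathbb{F}_{q^m}$. They are obtained by rearranging the linearized Reed--Solomon codes of \cite{MP18}, other folded versions of which have been studied for the sum-rank metric \cite{HB24,SYZ26}. The first stage of our decoder adapts the linear-algebraic interpolation method of \cite{GW13}, combining the scaling of a variable, as in \cite{GW13,XY18}, with the conjugation of coefficients, as in \cite{GX13}. Our analysis of $\WW$ is inspired by the folded Wronskian of \cite{FS12,GK16}.

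The paper proceeds as follows. Section~\ref{sec:preliminaries} states the decoding problem and collects facts on linearized polynomials. Section~\ref{sec:codes} defines the codes and states their performance guarantees. Section~\ref{sec:separation} constructs the space $\WW$, and Section~\ref{sec:decoding} presents the decoder. Section~\ref{sec:hard} proves the hardness result, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Notation}

Vectors are row vectors unless stated otherwise. The number of nonzero rows of a matrix $X$ is $\wt(X)$. We use a tower of fields
\[
 \Fq \subseteq F \subseteq K, \qquad |F| = Q = q^\nu, \qquad [K:F]=n.
\]
For $u \in K$ and any integer $e$, we write $u^{[e]}$ for the image of $u$ under the $e$th power of the automorphism $u \mapsto u^Q$. This notation applies entrywise to vectors and matrices. We fix a basis $\alpha_1,\ldots,\alpha_n$ of $K$ over $F$ and put $v\alpha = \sum_i v_i\alpha_i$ for $v \in F^n$. The Moore matrix $(\alpha_i^{[e]})_{0 \leq e<n,\,1\leq i\leq n}$ is invertible \cite{LN97}.

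If $V$ is a subspace of $F^t$, then $V_K$ denotes its $K$-span in $K^t$. Dimensions and kernels are preserved by this extension of scalars. In particular, if a matrix over $F$ has left kernel $V$, then its left kernel over $K$ is $V_K$.

\subsection{The Decoding Problem}
\label{sec:problem}

Let $1 \leq k<n \leq m$. A code $\CC \subseteq \Fq^{n\times m}$ with $q^{km}$ codewords is MRD if the difference of any two distinct codewords has rank at least $d = n-k+1$. In network coding, a codeword $\x$ is transmitted as its lifting $\{(v,v\x) \colon v \in \Fq^n\}$, and the receiver observes a subspace $U \subseteq \Fq^{n+m}$ \cite{SKK08}. Define
\[
 H = \{v \colon (v,y) \in U \text{ for some } y\}, \qquad D = \{y \colon (0,y)\in U\}.
\]
The number of \emph{erasures} is $\mu = n-\dim H$ and the number of \emph{deviations} is $\delta = \dim D$. Thus $N = \dim U$ equals $n-\mu+\delta$.

\medskip
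\begin{definition}
The \emph{agreement} of $\x$ with $U$ is $a(\x) = \dim V(\x)$, where
\[
 V(\x) = \{v \in \Fq^n \colon (v,v\x) \in U\} \subseteq H.
\]
A \emph{nearest codeword} is a codeword of maximum agreement.
\end{definition}
\medskip

The subspace distance between $U$ and the lifting of $\x$ is $n+N-2a(\x)$, so a nearest codeword is one that minimizes this distance. The generalized decoding problem of \cite{SKK08} is the same problem in matrix form. There, one is given $\bm r \in \Fq^{n\times m}$, a matrix $\hat L \in \Fq^{n\times\mu}$ of rank $\mu$ and a matrix $\hat E \in \Fq^{\delta\times m}$ of rank $\delta$, and one minimizes the left side of
\begin{equation}\label{eq:objective}
 \rank \mat{\hat L & \bm r-\x \\ 0 & \hat E} = n+\delta-a(\x).
\end{equation}
Here the agreement is taken with $U = \{(v, v\bm r+w\hat E) \colon v\hat L=0,\ w \in \Fq^\delta\}$, and equality holds because $(v,w) \mapsto v$ maps the left kernel of the block matrix isomorphically onto $V(\x)$. Writing (\ref{eq:objective}) as $\epsilon+\mu+\delta$ defines the number $\epsilon = n-\mu-a(\x)$ of \emph{errors}. When $\mu=\delta=0$, we have $a(\x) = n-\rank(\bm r-\x)$, and the problem is ordinary rank decoding.

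Agreement up to $k$ is easy to achieve.

\medskip
\begin{proposition}\label{prop:cover}
Let $\CC$ be a linear MRD code of dimension $km$, and let $v_1,\ldots,v_i \in \Fq^n$ be linearly independent, where $i \leq k$. Then $\x \mapsto (v_1\x,\ldots,v_i\x)$ maps $\CC$ onto $(\Fq^m)^i$. In particular, for any $U$, a codeword of agreement at least $\min\{k,n-\mu\}$ can be found by solving a linear system.
\end{proposition}
\begin{IEEEproof}
It suffices to treat $i=k$. A codeword in the kernel has rank at most $n-k$ and is therefore zero, so the map is bijective. For the last claim, choose $\min\{k,n-\mu\}$ vectors $(v_j,y_j) \in U$ with the $v_j$ independent, and solve $v_j\x=y_j$.
\end{IEEEproof}
\medskip

Complete decoding thus reduces to finding the codewords of agreement at least $k+1$. This use of the covering radius is familiar (see, e.g., \cite{Bar10}), and agreement $k+1$ is exactly the case proved hard in \cite{GV05,Gab26}.

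\subsection{Linearized Polynomials}

Let $\LL$ be the ring of polynomials $f(z) = \sum_{e \geq 0} f_e z^{Q^e}$ with $f_e \in K$, under addition and composition. We write $z^{[e]} = z^{Q^e}$, and $\deg f$ denotes the largest $e$ with $f_e \neq 0$. Degrees may exceed $n$, since polynomials are never reduced modulo $z^{[n]}-z$. Each $f$ defines an $F$-linear map $K \to K$, whose kernel is denoted by $\ker f$. For $c \in F^*$, the map
\[
 S_c f = \sum_e c^e f_e z^{[e]}
\]
is a ring automorphism of $\LL$. A matrix $G \in \LL^{\ell\times\ell}$ acts on column vectors $u \in K^\ell$, and $S_c$ applies to it entrywise. We call the rows of $G$ \emph{independent} if no nontrivial left $\LL$-linear combination of them is zero.

\medskip
\begin{lemma}\label{lem:matrix}
Let $G \in \LL^{\ell\times\ell}$ have independent rows and entries of degree at most $\kappa$. Let $c_1,\ldots,c_b \in F^*$ have distinct $n$th powers. For each $j$, let $\mathcal B_j \subseteq K^\ell$ be an $F$-linearly independent set of solutions of $(S_{c_j}G)(u)=0$. Then the vectors
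\[
 \bigl(c_j^e\, u^{[e]}\bigr)_{0 \leq e<\kappa} \in K^{\ell\kappa}, \qquad 1 \leq j \leq b,\quad u \in \mathcal B_j,
\]
are linearly independent over $K$. In particular, $\sum_j |\mathcal B_j| \leq \ell\kappa$.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}
\medskip

The case $\ell=1$ gives the root bound that underlies linearized Reed--Solomon codes \cite{MP18}. Namely, if $f \neq 0$ and the $c_j$ have distinct $n$th powers, then
\begin{equation}\label{eq:roots}
 \sum_j \dim_F \ker S_{c_j}f \leq \deg f .
\end{equation}

\section{A Family of MRD Codes}
\label{sec:codes}

\subsection{Construction}

Fix $q$ and $1 \leq k<n$. Choose integers $s$, $h$ and $\nu$ with
\begin{equation}\label{eq:parameters}
 s \geq 2(n-k), \qquad h \geq 3ks, \qquad Q = q^\nu > nkh,
\end{equation}
and put $m = \nu nh$. Let $\gamma$ generate $F^*$. The order of $\gamma^n$ is at least $(Q-1)/n \geq kh$, so any $kh$ consecutive powers of $\gamma$ have distinct $n$th powers. We also put
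\begin{equation}\label{eq:theta}
 b = h-s+1, \qquad \theta = \frac{kh}{b} = k+\frac{k(s-1)}{b}.
\end{equation}
Since $b>2ks$, we have $k<\theta<k+\frac12$.

For $f \in \LL$, $u \in K$ and $j \geq 0$, define
\[
 \ev_j(f,u) = (S_{\gamma^j}f)(u^{[j]}) = \sum_e f_e\, \gamma^{ej} u^{[e+j]}.
\]

\medskip
\begin{definition}\label{def:code}
For $f \in \LL$, let $\x(f) \in K^{n\times h}$ be the matrix with entries $\ev_j(f,\alpha_i)$, where $1 \leq i \leq n$ and $0 \leq j<h$. The code $\CC$ consists of all $\x(f)$ with $\deg f<kh$, including $f=0$.
\end{definition}
\medskip

By expanding each entry as a row vector in fixed bases, we regard a codeword as an $n \times nh$ matrix over $F$, or as an $n\times m$ matrix over $\Fq$. Note that
\[
 v\,\x(f) = \bigl(\ev_0(f,v\alpha),\ldots,\ev_{h-1}(f,v\alpha)\bigr), \qquad v \in F^n.
\]
We will use (\ref{eq:roots}) in the following form. If $f \neq 0$, $t \leq h$, and $V \subseteq F^n$ is a subspace, then
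\begin{equation}\label{eq:roots2}
 \ev_j(f,v\alpha)=0 \text{ for all } v\in V,\ 0 \leq j<t \quad\Longrightarrow\quad t\dim V \leq \deg f.
\end{equation}

\medskip
\begin{proposition}\label{prop:mrd}
The code $\CC \subseteq \Fq^{n\times m}$ is a linear MRD code with $q^{km}$ codewords and minimum distance $d=n-k+1$.
\end{proposition}
\begin{IEEEproof}
Let $f \neq 0$ and $\deg f<kh$. By (\ref{eq:roots2}) with $t=h$, the left kernel of $\x(f)$ in $F^n$ has dimension less than $k$. Vectors of $\Fq^n$ that are independent over $\Fq$ are independent over $F$, so the same is true of the left kernel in $\Fq^n$. Hence $\x(f)$ has rank at least $n-k+1$ over $\Fq$. In particular, the linear map $f \mapsto \x(f)$ is injective, and $|\CC| = Q^{nkh} = q^{km}$.
\end{IEEEproof}

\subsection{Performance Guarantees}

The main result of the paper is the following theorem, which is proved in Section~\ref{sec:decoding}. Its hypothesis on $N$ holds whenever $N \leq n$. A receiver that collects more packets is accommodated by increasing $s$.

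\medskip
\begin{theorem}\label{thm:main}
Let $U \subseteq \Fq^{n+m}$ be a subspace of dimension $N \leq k+s/2$, with $\mu$ erasures and $\delta$ deviations.
\begin{enumerate}
\item For each integer $a$ with $k+1 \leq a \leq n-\mu$, the number of codewords of $\CC$ of agreement at least $a$ is at most
\begin{equation}\label{eq:list}
 \Lambda(a) = \frac{n-\mu-\theta}{a-\theta}\, Q^{2\delta/(a-\theta)} \leq 2(d-1)\,Q^{4\delta/(a-k)}.
\end{equation}
They can be listed deterministically in time $\Lambda(a)\poly(n,h,Q)$.
\item A nearest codeword can be found deterministically in time
\[
 Q^{4\delta/\max\{1,\,a^*-k\}}\poly(n,h,Q),
\]
where $a^*$ is its agreement.
\end{enumerate}
\end{theorem}
\medskip

We call $s=2(n-k)$, $h=6k(n-k)$ and the least admissible $\nu$ the \emph{standard parameters}. They give $Q \leq qnkh$ and $m = 6\nu nk(n-k) = O(n^3\log n)$. Setting $\mu=\delta=0$, we obtain the result announced in the title.

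\medskip
\begin{corollary}\label{cor:ml}
For every $q$ and all $2 \leq d \leq n$, there is an explicit linear MRD code $\CC \subseteq \Fq^{n\times m}$ with minimum distance $d$ and $m=O(n^3\log n)$ that has the following property. Given any $\bm r \in \Fq^{n\times m}$, a deterministic algorithm finds, in time $\poly(n,q)$, a codeword $\x$ minimizing $\rank(\bm r-\x)$. It also lists all codewords with $\rank(\bm r-\x) \leq d-2$, of which there are at most $2(d-1)$.
\end{corollary}
\medskip

For the generalized problem, note that $a^*-k = d-1-\epsilon-\mu$, where $\epsilon$ is the number of errors relative to a nearest codeword. With $q$ fixed and the standard parameters, the running time is therefore always $n^{O(1+\delta)}$, and it is polynomial whenever $\epsilon+\mu+\delta \leq d-1$.

Longer rows give a sharper list size. The next bound is the generalized Singleton bound for list decoding, attained by random Gabidulin codes over large fields \cite{GXYZ24}, except that our condition on $t$ is a strict inequality.

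\medskip
\begin{corollary}\label{cor:singleton}
Suppose that, in addition, $h \geq s+ks(n-k)$. For all integers $L \geq 1$ and $0 \leq t<\frac{L}{L+1}(n-k)$, every ball of rank radius $t$ contains at most $L$ codewords.
\end{corollary}
\begin{IEEEproof}
Since $t \leq n-k-1$, the condition on $t$ always holds with $n-k$ in place of $L$, so we may assume $L \leq n-k$. Put $a=n-t$. The condition reads $(L+1)(a-k) \geq n-k+1$, and (\ref{eq:theta}) gives $L(\theta-k)<1$. Hence $(L+1)(a-\theta)>n-\theta$, that is, $\Lambda(a)<L+1$.
\end{IEEEproof}
\medskip

The same decoder serves for other metrics.

\medskip
\begin{corollary}\label{cor:metrics}
Let $w$ be an integer-valued function on $\Fq^{n\times m}$, computable in polynomial time, with $\rank \bm e \leq w(\bm e) \leq \wt(\bm e)$ for all $\bm e$. For the codes of Corollary~\ref{cor:ml}, a codeword minimizing $w(\bm r-\x)$ can be found deterministically in time $\poly(n,q)$.
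\end{corollary}
\begin{IEEEproof}
By Proposition~\ref{prop:cover}, we can find a codeword $\x'$ that agrees with $\bm r$ in its first $k$ rows, so $w(\bm r-\x') \leq d-1$. Any strictly better codeword is within rank distance $d-2$ of $\bm r$, and so appears in the list of Corollary~\ref{cor:ml}.
\end{IEEEproof}
\medskip

Corollary~\ref{cor:metrics} covers the sum-rank metric for any partition of the rows, and the cover metric for crisscross errors \cite{Rot91}. It also covers the Hamming metric on rows, in which $\CC$ is a maximum distance separable code over the alphabet $\Fq^m$.

\section{A Separation Property}
\label{sec:separation}

In this section, we construct a large space of left multipliers under which independent codewords cannot cancel one another.

\subsection{A Shift Operator}

Define an $F$-linear, degree-preserving map $T \colon \LL\to\LL$ by
\[
 Tf = \sum_e \gamma^e f_e^{[-1]} z^{[e]}.
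\]
For $A,f \in \LL$ and $i,j \geq 0$, direct substitution gives
\begin{align}
 \ev_j(T^i f,u) &= \ev_{j+i}(f,u)^{[-i]}, \label{eq:shift}\\
 \ev_j(A\circ f,u) &= (S_{\gamma^j}A)\bigl(\ev_j(f,u)\bigr). \label{eq:compose}
\end{align}
By (\ref{eq:shift}), one row of $\x(f)$ determines the first $b$ entries of the corresponding row of each of $\x(f), \x(Tf),\ldots,\x(T^{s-1}f)$. The next lemma shows that a linear equation in these shifts has few solutions.

\medskip
\begin{lemma}\label{lem:wronskian}
Let $A_0,\ldots,A_{t-1} \in \LL$ be not all zero. The solutions of
\[
 \sum_{i=0}^{t-1} A_i\circ T^i f = 0, \qquad \deg f<kh,
\]
form an $F$-linear space of dimension at most $t-1$.
\end{lemma}
\begin{IEEEproof}
Let $p$ be the largest degree of any $A_i$, and let $a_i$ be the coefficient of $z^{[p]}$ in $A_i$. Then $P = \sum_{i<t} a_{t-1-i}z^{[i]}$ is nonzero. Suppose that a solution has degree $e$ and leading coefficient $\beta$. The coefficient of $z^{[p+e]}$ in the equation is
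\[
 0 = \sum_{i<t} a_i\gamma^{ei}\beta^{[p-i]} = \gamma^{e(t-1)}\,(S_{\gamma^{-e}}P)\bigl(\beta^{[p-t+1]}\bigr).
\]
Thus the solutions of degree at most $e$, modulo those of smaller degree, form a space of dimension at most $\dim\ker S_{\gamma^{-e}}P$. Summing over $0 \leq e<kh$ and applying (\ref{eq:roots}) bounds the total by $\deg P \leq t-1$.
\end{IEEEproof}

\subsection{The Space of Multipliers}

\begin{definition}
Let $\WW$ be the $K$-linear space of matrices $W \in K^{b\times n}$, with rows indexed by $0 \leq j<b$, such that
\begin{equation}\label{eq:W}
 \sum_{j=0}^{b-1}\sum_{i=1}^n W_{ji}\,\gamma^{ej}\alpha_i^{[e+j]} = 0, \qquad 0 \leq e<kh.
\end{equation}
For a subspace $V \subseteq F^n$, let $\WW(V)$ consist of those $W \in \WW$ whose rows all lie in $V_K$.
\end{definition}
\medskip

In a product $W\x$, the codeword $\x$ is always regarded as an $n\times nh$ matrix over $F$, so that $W\x \in K^{b\times nh}$. We first show that every agreement space of dimension at least $k+1$ supports many multipliers.

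\medskip
\begin{proposition}\label{prop:dimW}
If $\dim V \geq k+1$, then $\dim_K\WW(V) = b(\dim V-\theta)$.
\end{proposition}
\begin{IEEEproof}
We must show that the $kh = b\theta$ conditions (\ref{eq:W}) are independent on the space of matrices with rows in $V_K$. A dependency with coefficients $f_e$ would give a nonzero $f$ of degree less than $kh$ with $\ev_j(f,v\alpha)=0$ for all $v \in V$ and $j<b$. This contradicts (\ref{eq:roots2}), because $b(k+1)>kh$.
\end{IEEEproof}

\medskip
\begin{theorem}\label{thm:separation}
Let $\x_1,\ldots,\x_\ell \in \CC$ be linearly independent over $F$, where $\ell \leq s$.
\begin{enumerate}
\item The relation space $\NN = \{(v_1,\ldots,v_\ell) \in (F^n)^\ell \colon \sum_t v_t\x_t=0\}$ has dimension at most $\ell\theta$.
\item If $W_1,\ldots,W_\ell \in \WW$ and $\sum_t W_t\x_t=0$, then $W_1=\cdots=W_\ell=0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
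Write $\x_t = \x(f^{(t)})$. Let $G$ be the $\ell\times\ell$ matrix with entry $T^if^{(t)}$ in row $i$ and column $t$, for $0 \leq i<\ell$. Its entries have degree less than $kh$. Its rows are independent, since a relation among them would be an equation as in Lemma~\ref{lem:wronskian} with $\ell$ terms and $\ell$ independent solutions.

Let $\mathcal B$ be a basis of $\NN$. For $v = (v_1,\ldots,v_\ell) \in \mathcal B$, let $u(v) \in K^\ell$ be the column vector with entries $v_t\alpha$. If $i<\ell$ and $j<b$, then $i+j<h$, and (\ref{eq:shift}) gives
\[
 \sum_t \ev_j(T^if^{(t)},v_t\alpha) = \Bigl(\sum_t \ev_{j+i}(f^{(t)},v_t\alpha)\Bigr)^{[-i]} = 0.
\]
Hence, for each $j<b$, the vectors $u(v)^{[j]}$ with $v \in \mathcal B$ are $F$-independent solutions of $(S_{\gamma^j}G)(u)=0$. By Lemma~\ref{lem:matrix} with $\kappa=kh$, the vectors
\begin{equation}\label{eq:independent}
 \bigl(\gamma^{ej}u(v)^{[e+j]}\bigr)_{0 \leq e<kh}, \qquad 0 \leq j<b,\quad v \in \mathcal B,
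\end{equation}
are independent over $K$. In particular $b|\mathcal B| \leq \ell kh$, which proves 1).

Now suppose that $\sum_t W_t\x_t=0$. Then the $j$th row of $\mat{W_1 & \cdots & W_\ell}$ lies in $\NN_K$, so it equals $\sum_{v \in \mathcal B} w_{j,v}\,v$ for some $w_{j,v} \in K$. The conditions (\ref{eq:W}) for $W_1,\ldots,W_\ell$ become
\[
 \sum_{j<b}\sum_{v \in \mathcal B} w_{j,v}\,\gamma^{ej}u(v)^{[e+j]} = 0, \qquad 0 \leq e<kh.
\]
By the independence of (\ref{eq:independent}), all $w_{j,v}$ vanish. This proves 2).
\end{IEEEproof}

\section{Complete Decoding with Errors, Erasures and Deviations}
\label{sec:decoding}

The decoder first confines the codewords of agreement at least $k+1$ to an affine space of dimension less than $s$. This space may still be exponentially large, and the second stage searches it one coordinate at a time.

In Sections~\ref{sec:key} and \ref{sec:eigen}, we work over $F$. That is, $U$ is an $F$-subspace of $F^{n+nh}$, and $H$, $D$, $N$, $\mu$, $\delta$ and agreements are defined as in Section~\ref{sec:problem} with $F$ in place of $\Fq$. We assume $N \leq k+s/2$ and $n-\mu \geq k+1$. We return to $\Fq$ in Section~\ref{sec:summary}.

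\subsection{The Key Equation}
\label{sec:key}

Write the elements of $U$ as $(v,y)$, with $v \in F^n$ and $y = (y_0,\ldots,y_{h-1}) \in K^h$. We look for $B,A_0,\ldots,A_{s-1} \in \LL$, not all zero, such that
\[
 \deg B<(k+1)b, \qquad \deg A_i<(k+1)b-kh,
\]
and
\begin{equation}\label{eq:interpolation}
 \ev_j(B,v\alpha)+\sum_{i=0}^{s-1}(S_{\gamma^j}A_i)\bigl(y_{j+i}^{[-i]}\bigr) = 0, \qquad (v,y) \in U,\quad 0 \leq j<b.
\end{equation}

\medskip
\begin{proposition}\label{prop:key}
Such polynomials exist. For any choice of them, every codeword $\x(f)$ of agreement at least $k+1$ satisfies
\begin{equation}\label{eq:key}
 B+\sum_{i=0}^{s-1}A_i\circ T^if = 0.
\end{equation}
The codewords satisfying (\ref{eq:key}), if there are any, form an affine space over $F$ of dimension at most $s-1$.
\end{proposition}
\begin{IEEEproof}
The left side of (\ref{eq:interpolation}) is $F$-linear in $(v,y)$, so it suffices to impose the condition on a basis of $U$. This gives $Nb$ homogeneous $K$-linear equations in the coefficients of the polynomials. The number of unknowns is
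\[
 (k+1)b+sb(k+1-\theta) > (k+1+s/2)\,b > Nb,
\]
so a nonzero solution exists. The $A_i$ are not all zero, since otherwise (\ref{eq:roots2}), applied to $B$ and $H$, would force $B=0$ as well.

Let $R$ be the left side of (\ref{eq:key}), so that $\deg R<(k+1)b$. For $v \in V(\x(f))$, substitute $y = v\,\x(f)$ in (\ref{eq:interpolation}). By (\ref{eq:shift}) and (\ref{eq:compose}), we obtain $\ev_j(R,v\alpha)=0$ for all $j<b$. If the agreement is at least $k+1$, then (\ref{eq:roots2}) gives $R=0$. The last claim follows from Lemma~\ref{lem:wronskian}.
\end{IEEEproof}

\subsection{Finding the Coordinates as Eigenvalues}
\label{sec:eigen}

Write the solutions of the key equation as
\[
 \x_0+\lambda_1\x_1+\cdots+\lambda_\ell\x_\ell, \qquad \lambda_1,\ldots,\lambda_\ell \in F,
\]
where $\x_1,\ldots,\x_\ell$ are independent codewords and $\ell<s$. Such a codeword agrees with $U$ at $v$ if $(v,\ v\x_0+\sum_t\lambda_t v\x_t) \in U$. This condition involves the products $\lambda_t v$. To make it linear, we replace $v$ by a multiplier $W$ and each product $\lambda_t v$ by a separate unknown $W_t$. Thus, let $\ZZ$ be the $K$-linear space of tuples $(W,W_1,\ldots,W_\ell) \in \WW^{\ell+1}$ such that every row of
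\begin{equation}\label{eq:Z}
 \mat{W & \ W\x_0+\sum_{t=1}^\ell W_t\x_t}
\end{equation}
lies in $U_K$.

The case $\delta=0$ shows the idea. By Theorem~\ref{thm:separation}, the first component $W$ of an element of $\ZZ$ then determines all the others. Each $W_t$ is therefore a linear function of $W$, and $W_t=\lambda_tW$ is an eigenvalue equation. In general, each $W_t$ is determined only up to an ambiguity that is controlled by $\delta$.

For a \emph{prefix} $\lambda = (\lambda_1,\ldots,\lambda_i) \in F^i$, where $0 \leq i \leq \ell$, let $\ZZ_\lambda$ be the subspace of $\ZZ$ defined by $W_t=\lambda_tW$ for $1 \leq t \leq i$. Let $P_\lambda \subseteq \WW$ be its projection onto the first component. Fix an integer $a$ with $k+1 \leq a \leq n-\mu$, and call $\lambda$ \emph{viable} if
\[
 \dim_K P_\lambda \geq g, \qquad \text{where } g = b(a-\theta)>0.
\]
Since $P_{(\lambda,c)} \subseteq P_\lambda$ for all $c \in F$, every prefix of a viable prefix is viable.

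\medskip
\begin{theorem}\label{thm:prune}
If $\x_0+\sum_t\lambda_t\x_t$ has agreement at least $a$, then $(\lambda_1,\ldots,\lambda_\ell)$ is viable. For each $i$, there are at most $\Lambda(a)$ viable prefixes of length $i$.
\end{theorem}
\medskip

For the proof, we need to measure the ambiguity. Let $\KK_i$ be the subspace of $\ZZ$ defined by $W=W_1=\cdots=W_i=0$, and put $\rho_i = \dim\KK_i-\dim\KK_{i+1}$ for $0 \leq i<\ell$.

\medskip
\begin{lemma}\label{lem:branch}
We have $\sum_{i<\ell}\rho_i \leq b\delta$. Moreover, for every prefix $\lambda$ of length $i<\ell$ and every subset $\Gamma \subseteq F$,
\begin{equation}\label{eq:branch}
 \sum_{c \in \Gamma}\bigl(\dim P_{(\lambda,c)}-\rho_i\bigr) \leq \dim P_\lambda.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For an element of $\KK_0$, the $b$ rows of $\sum_t W_t\x_t$ lie in $D_K$, by (\ref{eq:Z}). By Theorem~\ref{thm:separation}, this matrix determines the element. Hence $\sum_i\rho_i = \dim\KK_0 \leq b\delta$.

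Next, the projection $\ZZ_\lambda \to P_\lambda$ has kernel $\KK_i$. Choose a linear right inverse of this projection, and let $\Theta(W)$ be the component $W_{i+1}$ of the tuple that it assigns to $W$. Extend $\Theta$ arbitrarily from $P_\lambda$ to a linear map $\WW \to \WW$. Let $E \subseteq \WW$ be the space of components $W_{i+1}$ of the elements of $\KK_i$, so that $\dim E=\rho_i$.

If $W \in P_{(\lambda,c)}$, then some tuple in $\ZZ_\lambda$ has first component $W$ and $W_{i+1}=cW$. It differs from the tuple assigned to $W$ by an element of $\KK_i$, and so $\Theta(W)-cW \in E$. It follows that
\[
 \dim\ker(\Theta-c) \geq \dim P_{(\lambda,c)}-\rho_i
\]
holds already for the restriction of $\Theta-c$ to $P_\lambda$. Eigenspaces of $\Theta$ for distinct eigenvalues are independent, and hence so are their intersections with $P_\lambda$. This gives (\ref{eq:branch}).
\end{IEEEproof}

\medskip
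\begin{IEEEproof}[Proof of Theorem~\ref{thm:prune}]
Let $\x = \x_0+\sum_t\lambda_t\x_t$ have agreement at least $a$, and let $W \in \WW(V(\x))$. The rows of $\mat{W & W\x}$ lie in $U_K$, so $(W,\lambda_1W,\ldots,\lambda_\ell W) \in \ZZ$. Thus $P_{(\lambda_1,\ldots,\lambda_\ell)}$ contains $\WW(V(\x))$, which has dimension at least $g$ by Proposition~\ref{prop:dimW}.

For the count, let $\Phi_i$ be the sum of $\dim P_\lambda$ over the viable prefixes of length $i$. For the empty prefix, $P_\lambda$ is contained in $\WW(H)$, so $\Phi_0 \leq b(n-\mu-\theta)$. We claim that
\begin{equation}\label{eq:potential}
 \Phi_{i+1} \leq Q^{2\rho_i/g}\,\Phi_i.
\end{equation}
If $\rho_i>g/2$, this follows from the trivial bound $\Phi_{i+1} \leq Q\Phi_i$. Suppose that $\rho_i \leq g/2$. Every viable $(\lambda,c)$ satisfies
\[
 \dim P_{(\lambda,c)}-\rho_i \geq (1-\rho_i/g)\dim P_{(\lambda,c)},
\]
so (\ref{eq:branch}) gives $(1-\rho_i/g)\Phi_{i+1} \leq \Phi_i$. Since $1-\xi \geq 4^{-\xi} \geq Q^{-2\xi}$ for $0 \leq \xi \leq \frac12$, we again obtain (\ref{eq:potential}).

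By Lemma~\ref{lem:branch}, it follows that $\Phi_i \leq b(n-\mu-\theta)Q^{2b\delta/g}$ for all $i$. Each viable prefix contributes at least $g = b(a-\theta)$ to this sum, so their number is at most $\Lambda(a)$.
\end{IEEEproof}

\subsection{Summary of the Algorithm and Complexity Analysis}
\label{sec:summary}

The complete decoder is shown in Fig.~\ref{fig:algorithm}.

\begin{figure}
\hrulefill
\begin{center}
\begin{minipage}{0.95\columnwidth}
\textbf{Input:} a subspace $U \subseteq \Fq^{n+m}$ with $\dim U \leq k+s/2$.\\
\textbf{Output:} a nearest codeword.
\begin{enumerate}
\item \emph{Extending scalars:} If $n-\mu \leq k$, go to step 4. Otherwise, identify $\Fq^m$ with $F^{nh}$ and let $U'$ be the $F$-span of $U$ in $F^{n+nh}$.
\item \emph{Solving the key equation:} Solve (\ref{eq:interpolation}) for $U'$. If (\ref{eq:key}) has no solution of degree less than $kh$, go to step 4. Otherwise, compute $\x_0,\ldots,\x_\ell$ and the space $\ZZ$ for $U'$.
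\item \emph{Finding the coordinates:} For $a = n-\mu,\ n-\mu-1,\ \ldots,\ k+1$:
 \begin{enumerate}
 \item Starting from the empty prefix, find the viable prefixes of each length by testing the $Q$ extensions of each viable prefix of the preceding length.
 \item For each viable prefix of length $\ell$, compute the agreement of $\x_0+\sum_t\lambda_t\x_t$ with $U$ over $\Fq$. If it is at least $a$, return this codeword.
 \end{enumerate}
\item \emph{Remaining case:} Return the codeword given by Proposition~\ref{prop:cover}.
\end{enumerate}
\end{minipage}
\end{center}
\hrulefill
\caption{Complete decoding algorithm for the codes of Definition~\ref{def:code}.}
\label{fig:algorithm}
\end{figure}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The space $U'$ has dimension at most $N$ over $F$. Its projection onto $F^n$ is the $F$-span of $H$, which has dimension $n-\mu$. Therefore $U'$ has $\mu$ erasures and at most $\delta$ deviations. For any codeword $\x$, the agreement space with $U'$ contains the $F$-span of $V(\x)$, so passing to $U'$ cannot decrease the agreement.

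By Proposition~\ref{prop:key} and Theorem~\ref{thm:prune}, every codeword of agreement at least $a$ with $U$ thus corresponds to a viable prefix of length $\ell$, and there are at most $\Lambda(a)$ viable prefixes of each length. The inequality in (\ref{eq:list}) follows from $a-\theta \geq (a-k)/2 \geq \frac12$.

The fields can be constructed deterministically in time $\poly(n,Q)$ \cite{Sho90}, and $\gamma$ can be found by exhaustive search in $F$. Steps 1, 2 and 4, each test of viability and each computation of an agreement consist of linear algebra over $\Fq$, $F$ or $K$ on matrices of size $\poly(n,h)$. One pass of step 3 makes at most $1+sQ\Lambda(a)$ tests of viability. Keeping all the codewords that pass step 3b proves part 1).

For part 2), suppose first that $a^* \geq k+1$. Then step 3 stops at $a=a^*$ and returns a nearest codeword. Otherwise $a^* \leq \min\{k,n-\mu\}$, and step 4 returns one. In both cases there are at most $n$ passes, each with $a \geq \max\{a^*,k+1\}$, and the time bound follows from (\ref{eq:list}).
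\end{IEEEproof}

\subsection{Practical Considerations}

The price of complete decoding is the packet length, and part of this price is unavoidable for any decoder that lists all codewords within distance $d-2$. The number of $n\times m$ matrices of rank $t$ is more than $\frac14 q^{t(n+m-t)}$. For any code of size $q^{km}$, the average number of codewords at distance $t$ from a uniformly random matrix therefore exceeds
\[
 \tfrac14\, q^{\,t(n-t)-m(n-k-t)}.
\]
At $t=d-1$ this is $\frac14 q^{k(n-k)}$, whatever the value of $m$, so the radius $d-2$ in Corollary~\ref{cor:ml} cannot be increased. At $t=d-2$, lists of polynomial size require $m \geq (k+1)(n-k-1)-O(\log n)$. At a fixed rate, the standard parameters exceed this bound by a factor $O(n\log n)$.

\medskip
\begin{example}
Let $q=256$, $n=16$ and $k=8$, so that $d=9$. The standard parameters are $s=16$, $h=384$ and $\nu=2$, which give payloads of $m=12288$ bytes. A bounded-distance decoder corrects errors of rank at most $4$. Our decoder lists all codewords within rank distance $7$, of which there are at most $\lfloor\Lambda(9)\rfloor=11$. If there are none, it returns a codeword at distance $8$, which is then a nearest one.
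\end{example}

\section{The Cost of Deviations}
\label{sec:hard}

Erasures and deviations have the same cost in unique decoding \cite{SKK08}, yet only deviations appear in the exponent of our running time. The next theorem shows that this dependence cannot be removed unless $\mathrm P=\mathrm{NP}$. As in \cite{Gab26}, the reduction is from systems of quadratic equations. Here, however, the code depends only on the number of unknowns, and the equations are placed in the received subspace.

\medskip
\begin{theorem}\label{thm:hard}
Fix $q$, and let $\CC$ have the standard parameters. Given $n$ and $k$, a subspace $U \subseteq \Fq^{n+m}$ of dimension at most $n$ and an integer $a$, it is NP-complete to decide whether some codeword has agreement at least $a$ with $U$. This remains true when $n=2k$.
\end{theorem}
\begin{IEEEproof}
Membership in NP is clear. It is NP-complete to decide whether a system of quadratic equations in unknowns $\lambda_1,\ldots,\lambda_\ell$ has a solution over $\Fq$ \cite{FY79,Gab26}. Setting $\lambda_0=1$, write each equation as $\sum_{0 \leq i \leq t \leq \ell}c_{it}\lambda_i\lambda_t=0$. Let $\mathcal M$ be the space of symmetric matrices $M = (M_{it})_{0 \leq i,t \leq \ell}$ over $\Fq$ that satisfy the corresponding linear equations $\sum_{i \leq t} c_{it}M_{it}=0$.

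Take $n$ and $k$ of size $\poly(\ell)$ with $d \geq (\ell+1)(3\ell+2)$; for instance, we may take $n=2k$. Then $\ell+1 \leq s$. The codewords whose first $k-1$ rows vanish form an $F$-linear space of dimension at least $nh$. Choose $F$-independent $\x_1,\ldots,\x_\ell$ in this space, and let $x_{i,j}$ be the $j$th row of $\x_i$.

By Theorem~\ref{thm:separation}, the relation space of $\x_1,\ldots,\x_\ell$ has dimension less than $\ell(k+1)$, of which the zero rows account for $\ell(k-1)$. The relations among the rows $x_{i,j}$ with $j \geq k$ thus form a space of dimension less than $2\ell$. Discarding an index $j$ that occurs in some relation lowers this dimension. We can therefore find at least $d-2\ell \geq 3\ell+2$ indices $j \geq k$ whose rows $x_{i,j}$, $1 \leq i \leq \ell$, are all independent over $F$. Among them, choose distinct indices $j_0,\ldots,j_\ell$ and a set $J$ of $2\ell+1$ others.

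Let $e_j$ denote the $j$th unit vector, and let $V_0 \subseteq \Fq^n$ be spanned by the $e_j$ with $j<k$ or $j \in J$. Thus $\dim V_0=k+2\ell$. Let $U$ be the $\Fq$-span of the vectors
\begin{align*}
 &(v,0), && v \in V_0,\\
 &(0,x_{i,j}), && 1 \leq i \leq \ell,\ j \in J,\\
 &\Bigl(\sum_{t=0}^\ell M_{0t}e_{j_t},\ \sum_{i=1}^\ell\sum_{t=0}^\ell M_{it}x_{i,j_t}\Bigr), && M \in \mathcal M.
\end{align*}
Then $\dim U \leq k-1+(\ell+1)(2\ell+1)+(\ell+1)^2 \leq n$. Put $a=k+2\ell+1$. All of this can be computed in polynomial time.

Suppose that $\lambda$ solves the system, and let $\x = \sum_{i \geq 1}\lambda_i\x_i$. Then $V(\x)$ contains $V_0$. Taking $M_{it}=\lambda_i\lambda_t$ shows that it also contains $\sum_t\lambda_te_{j_t}$, which is not in $V_0$. Hence $a(\x) \geq a$.

Conversely, suppose that $a(\x) \geq a$. For every $v \in V(\x)$, the vector $v\x$ is a combination of rows of $\x_1,\ldots,\x_\ell$. The relation space of $\x_1,\ldots,\x_\ell,\x$ therefore has dimension at least
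\[
 \ell(k-1)+a = (\ell+1)(k+1) > (\ell+1)\theta.
\]
By Theorem~\ref{thm:separation}, these codewords are dependent, so $\x = \sum_{i \geq 1}\lambda_i\x_i$ with $\lambda_i \in F$. Since $a>\dim V_0$, the space $V(\x)$ contains a vector $v_0+\sum_t u_te_{j_t}$, where $v_0 \in V_0$ and the $u_t \in \Fq$ are not all zero. Comparing the coefficients of the $e_{j_t}$ and of the independent rows $x_{i,j_t}$, we find $M \in \mathcal M$ with $M_{it}=\lambda_iu_t$ for all $0 \leq i,t \leq \ell$. Symmetry gives $u_t=\lambda_tu_0$. Hence $u_0 \neq 0$, every $\lambda_t$ lies in $\Fq$, and $M_{it}=u_0\lambda_i\lambda_t$. Thus $\lambda$ solves the system.
\end{IEEEproof}

\section{Conclusions}
\label{sec:conclusions}

We have shown that optimal minimum distance and optimal decoding are compatible in the rank metric. For every field and every minimum distance, there are explicit MRD codes, with rows of polynomial length, for which a nearest codeword to any matrix can be found in deterministic polynomial time. In random network coding, the decoder handles any number of errors and erasures. Deviations behave differently, and in unrestricted number they make the problem NP-hard for these codes.

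Several questions remain open. One is whether the row length can be reduced from $O(n^3\log n)$ to $O(n^2)$. Another is whether complete decoding is possible for codes that are linear over all of $\mathbb F_{q^m}$, and in particular for Gabidulin codes with well-chosen evaluation points; our methods do not settle this. Finally, the proof of Theorem~\ref{thm:hard} relies on linearity, and it would be interesting to know whether a nonlinear subspace code of comparable size can be decoded completely for any number of deviations.

\appendix[Proof of Lemma~\ref{lem:matrix}]

We first bring $G$ into a form from which a recurrence can be read off. Let its rows be $g_1,\ldots,g_\ell$. Let $d_i$ be the largest degree occurring in $g_i$, and let $p_i \in K^\ell$ be the vector of coefficients of $z^{[d_i]}$ in that row.

Suppose that $\sum_i a_ip_i^{[-d_i]}=0$ with $a_i \in K$ not all zero. Among the indices with $a_i \neq 0$, choose one, $i_0$, of largest degree $d_0$, and replace $g_{i_0}$ by
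\[
 \sum_{i \colon a_i \neq 0}\bigl(a_i^{[d_0]}z^{[d_0-d_i]}\bigr)\circ g_i.
\]
The coefficient of $z^{[d_0]}$ in this row is $\bigl(\sum_i a_ip_i^{[-d_i]}\bigr)^{[d_0]}=0$, so the degree of the row decreases. The operation is invertible, so the rows remain independent and, in particular, nonzero. After finitely many such steps, the vectors $p_i^{[-d_i]}$ are independent over $K$, and still $d_i \leq \kappa$.

The rows $z^{[\kappa-d_i]}\circ g_i$ now have an invertible matrix of coefficients of $z^{[\kappa]}$. Multiplying on the left by its inverse, we obtain a matrix
\[
 Iz^{[\kappa]}-\sum_{e<\kappa}M_ez^{[e]}, \qquad M_e \in K^{\ell\times\ell},
\]
whose rows are left $\LL$-linear combinations of the original rows of $G$. Since $S_{c_j}$ is a ring homomorphism, every $u \in \mathcal B_j$ satisfies $c_j^\kappa u^{[\kappa]} = \sum_{e<\kappa}M_ec_j^eu^{[e]}$. Applying the automorphism $[t]$ and multiplying by $c_j^t$ gives
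\begin{equation}\label{eq:recurrence}
 c_j^{\kappa+t}u^{[\kappa+t]} = \sum_{e<\kappa}M_e^{[t]}\,c_j^{e+t}u^{[e+t]}, \qquad t \geq 0.
\end{equation}
The coefficients of this recurrence depend neither on $j$ nor on $u$.

Now let $w_{j,u} \in K$ satisfy
\begin{equation}\label{eq:relation}
 \sum_j\sum_{u \in \mathcal B_j}w_{j,u}\,c_j^eu^{[e]} = 0
\end{equation}
for $0 \leq e<\kappa$. By (\ref{eq:recurrence}) and induction, (\ref{eq:relation}) holds for all $e \geq 0$. Fix $0 \leq e<n$, and apply (\ref{eq:relation}) with exponent $e+nt$ for $0 \leq t<b$. Since $u^{[n]}=u$, we obtain
\[
 \sum_j (c_j^n)^t\,\Bigl(c_j^e\sum_{u \in \mathcal B_j}w_{j,u}u^{[e]}\Bigr) = 0, \qquad 0 \leq t<b.
\]
The $c_j^n$ are distinct, so this Vandermonde system forces $\sum_{u \in \mathcal B_j}w_{j,u}u^{[e]}=0$ for all $j$ and all $0 \leq e<n$.

Finally, write $u = \sum_i\alpha_iu^{(i)}$ with $u^{(i)} \in F^\ell$. The invertibility of the Moore matrix gives $\sum_{u \in \mathcal B_j}w_{j,u}u^{(i)}=0$ for all $i$ and $j$. For fixed $j$, the vectors $(u^{(1)},\ldots,u^{(n)}) \in F^{\ell n}$ with $u \in \mathcal B_j$ are independent over $F$, and hence over $K$. Therefore all $w_{j,u}$ vanish. \hfill\IEEEQED

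\begin{thebibliography}{99}

\bibitem{KK08} R.~K\"otter and F.~R. Kschischang, ``Coding for errors and erasures in random network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{SKK08} D.~Silva, F.~R. Kschischang, and R.~K\"otter, ``A rank-metric approach to error control in random network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~9, 2008.

\bibitem{Del78} P.~Delsarte, ``Bilinear forms over a finite field, with applications to coding theory,'' \emph{J. Combin. Theory Ser. A}, vol.~25, 1978.

\bibitem{Gab85} E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Probl. Inf. Transm.}, vol.~21, no.~1, 1985.

\bibitem{Rot91} R.~M. Roth, ``Maximum-rank array codes and their application to crisscross error correction,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~2, 1991.

\bibitem{BMT78} E.~R. Berlekamp, R.~J. McEliece, and H.~C.~A. van Tilborg, ``On the inherent intractability of certain coding problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

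\bibitem{GV05} V.~Guruswami and A.~Vardy, ``Maximum-likelihood decoding of Reed--Solomon codes is NP-hard,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~7, 2005.

\bibitem{Gab26} P.~Gaborit, ``Maximum-likelihood decoding of Gabidulin codes is NP-hard even in dimension one,'' arXiv:2610.34404, 2026.

\bibitem{WZ13} A.~Wachter-Zeh, ``Bounds on list decoding of rank-metric codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.

\bibitem{RWZ16} N.~Raviv and A.~Wachter-Zeh, ``Some Gabidulin codes cannot be list decoded efficiently at any radius,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016.

\bibitem{GXYZ24} Z.~Guo, C.~Xing, C.~Yuan, and Z.~Zhang, ``Random Gabidulin codes achieve list decoding capacity in the rank metric,'' in \emph{Proc. FOCS}, 2024; arXiv:2404.13230, with erratum of July 2026.

\bibitem{YZ26} C.~Yuan and R.~Zhu, ``Random Gabidulin codes achieve list decoding capacity over arbitrary base fields,'' arXiv:2612.01276, 2026.

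\bibitem{MV12} H.~Mahdavifar and A.~Vardy, ``List-decoding of subspace codes and rank-metric codes up to Singleton bound,'' arXiv:1202.0866, 2012.

\bibitem{GX13} V.~Guruswami and C.~Xing, ``List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound,'' in \emph{Proc. STOC}, 2013.

\bibitem{GWX16} V.~Guruswami, C.~Wang, and C.~Xing, ``Explicit list-decodable rank-metric and subspace codes via subspace designs,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.

\bibitem{XY18} C.~Xing and C.~Yuan, ``A new class of rank-metric codes and their list decoding beyond the unique decoding radius,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~5, 2018.

\bibitem{AHS25} V.~Ashvinkumar, M.~Habib, and S.~Srivastava, ``Algorithmic improvements to list decoding of folded Reed--Solomon codes,'' arXiv:2508.12548, 2025.

\bibitem{Sri25} S.~Srivastava, ``Improved list size for folded Reed--Solomon codes,'' in \emph{Proc. SODA}, 2025.

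\bibitem{CZ25} Y.~Chen and Z.~Zhang, ``Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds,'' in \emph{Proc. STOC}, 2025.

\bibitem{MP18} U.~Mart\'inez-Pe\~nas, ``Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring,'' \emph{J. Algebra}, vol.~504, 2018.

\bibitem{HB24} F.~H\"ormann and H.~Bartz, ``Interpolation-based decoding of folded variants of linearized and skew Reed--Solomon codes,'' \emph{Des. Codes Cryptogr.}, vol.~92, 2024.

\bibitem{SYZ26} K.~Shang, C.~Yuan, and R.~Zhu, ``Explicit list-decodable linearized Reed--Solomon and folded linearized Reed--Solomon subcodes,'' arXiv:2602.05462, 2026.

\bibitem{GW13} V.~Guruswami and C.~Wang, ``Linear-algebraic list decoding for variants of Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, 2013.

\bibitem{FS12} M.~A. Forbes and A.~Shpilka, ``On identity testing of tensors, low-rank recovery and compressed sensing,'' in \emph{Proc. STOC}, 2012.

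\bibitem{GK16} V.~Guruswami and S.~Kopparty, ``Explicit subspace designs,'' \emph{Combinatorica}, vol.~36, no.~2, 2016.

\bibitem{LN97} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed. Cambridge University Press, 1997.

\bibitem{Bar10} M.~Barbier, ``New set of codes for the maximum-likelihood decoding problem,'' arXiv:1011.2834, 2010.

\bibitem{Sho90} V.~Shoup, ``New algorithms for finding irreducible polynomials over finite fields,'' \emph{Math. Comp.}, vol.~54, 1990.

\bibitem{FY79} A.~S. Fraenkel and Y.~Yesha, ``Complexity of problems in games, graphs and algebraic equations,'' \emph{Discrete Appl. Math.}, vol.~1, 1979.

\end{thebibliography}

\end{document}
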